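\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
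\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Sigmabar}{\overline{\Sigma}}
\newcommand{\sigmabar}{\overline{\sigma}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\BSp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\LOG}{LOG}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Artin fans over valuation rings and non-Archimedean skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a trivially valued algebraically closed field, Ulirsch identified the tropicalization map of a logarithmic stack, as a map of topological spaces, with the analytification of the morphism to its Artin fan. We construct Artin fans over the valuation ring of an arbitrary complete non-Archimedean field and prove the theorem there. We also lift it from spaces to stacks: in the arc topology, the generic fiber of an Artin fan is a gerbe over a polyhedral stack, and is isomorphic to that stack exactly away from infinity. Finally, we show that tropicalization is a strong deformation retraction for every logarithmically smooth formal Artin stack. This rests on a canonical homotopy attached to any smooth morphism of formal stacks.
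\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a complete non-Archimedean field with valuation ring $V$. Suppose for a moment that $K$ is algebraically closed and trivially valued. A fine and saturated logarithmic stack $\mathcal X$, locally of finite type over $K$, has a tropicalization map $|\mathcal X^\beth|\to\Sigmabar_{\mathcal X}$ to a generalized extended cone complex. It also has a strict morphism to its Artin fan $\cA_{\mathcal X}$ \cite{AW,ACMW}. Ulirsch \cite[Theorem 1.1]{Uli} proved that $|\cA_{\mathcal X}^\beth|$ is homeomorphic to $\Sigmabar_{\mathcal X}$, in such a way that the second map induces the first. For logarithmically smooth Deligne--Mumford stacks he deduced, using \cite{Thu,ACP}, that $|\cA_{\mathcal X}^\beth|$ is the non-Archimedean skeleton of $\mathcal X$ \cite[Corollary 1.2]{Uli}.

These results have three limitations.
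\begin{enumerate}
\item The valuation has to be trivial. Ulirsch asks for a theory of Artin fans over arbitrary valuation rings of rank one, and expects skeletons over non-trivially valued fields to be analytic stacks as well \cite[Sections 1.1 and 1.3.3]{Uli}.
\item Only topological spaces are compared, so the monodromy recorded by the Artin fan is lost.
\item The deformation retraction is available only for Deligne--Mumford stacks. This excludes, for instance, the stack of prestable curves.
\end{enumerate}
In this article we remove all three. From now on $K$ is arbitrary.

\subsection{Artin fans over valuation rings}

We work with formal Artin stacks $\fX$ over $V$, with a saturated logarithmic structure that is finitely generated, up to saturation, over the standard one on $V$. We call these \emph{logarithmic stacks over $V$} (Definition \ref{def_logstack}). Each geometric point of $\fX$ determines a polyhedron. These polyhedra glue to a generalized polyhedral complex $\Sigma_\fX$, which has an extension $\Sigmabar_\fX$ by faces at infinity. Taking valuations of sections of the logarithmic structure defines a map $\trop_\fX$ from the generic fiber $|\fX_\eta|$ to $\Sigmabar_\fX$.

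To compare stacks we use the arc topology on Banach $K$-algebras (Section \ref{sec_arc}). The generic fiber of $\fX$ is an arc-stack $\fX^{arc}$. Gluing the extended polyhedra while remembering their monodromy groups gives an arc-stack $[\Sigmabar_\fX]$.

\begin{theorem}\label{thm_main}
Let $\fX$ be a logarithmic stack over $V$.
\begin{enumerate}[(i)]
\item Among the strict morphisms from $\fX$ to Artin fans over $V$ there is an initial one, $\phi_\fX\colon\fX\to\cA_\fX$.
\item The space $|\cA_{\fX,\eta}|$ is identified with $\Sigmabar_\fX$ by a natural homeomorphism $\mu_\fX$, and the following diagram commutes.
\begin{center}\begin{tikzcd}
\vert\fX_\eta\vert \arrow[r,"\phi_{\fX,\eta}"] \arrow[rd,"\trop_\fX"'] & \vert\cA_{\fX,\eta}\vert \arrow[d,"\mu_\fX"]\\
& \Sigmabar_\fX
\end{tikzcd}\end{center}
\item The map $\mu_\fX$ lifts to a morphism of arc-stacks $\cA_\fX^{arc}\to[\Sigmabar_\fX]$, which is a gerbe. It is an isomorphism over $\Sigma_\fX$, and over no point of $\Sigmabar_\fX\setminus\Sigma_\fX$.
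\end{enumerate}
\end{theorem}

For $K$ algebraically closed and trivially valued, part (i) is due to \cite{ACMW} and part (ii) is \cite[Theorem 1.1]{Uli}. Part (iii) strengthens the latter already in that case. A semistable model without horizontal boundary has $\Sigmabar_\fX=\Sigma_\fX$, so the generic fiber of its Artin fan is isomorphic to its polyhedral stack.

\subsection{Artin fans and skeletons}

\begin{theorem}\label{thm_skeleton}
Let $\fX$ be a logarithmically smooth formal Artin stack over $V$. There are a canonical continuous section $J_\fX$ of $\trop_\fX$ and a canonical homotopy $(H_t)_{t\in[0,1]}$ of $|\fX_\eta|$ such that
\[
H_0=\id,\qquad H_1=J_\fX\circ\trop_\fX,\qquad H_t\circ J_\fX=J_\fX,\qquad \trop_\fX\circ H_t=\trop_\fX .
\]
The homotopy commutes with strict smooth morphisms. In particular $|\fX_\eta|$ admits a strong deformation retraction onto a skeleton $\fS(\fX)=J_\fX(\Sigmabar_\fX)$, which $\phi_{\fX,\eta}$ maps homeomorphically onto $|\cA_{\fX,\eta}|$.
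\end{theorem}

There is no hypothesis on the value group, the residue field or the stabilizers, and $\fX$ need not be separated or quasi-compact. In \cite{Uli} the retraction is an input. Here we construct it, using the smoothness of $\phi_\fX$ and the following general result.

\begin{theorem}\label{thm_smooth}
To every smooth morphism $f\colon\fX\to\fY$ of formal stacks over $V$ one can attach a continuous map $H\colon|\fX_\eta|\times[0,1]\to|\fX_\eta|$ with the following properties.
\begin{enumerate}[(i)]
\item We have $H_0=\id$, $f_\eta\circ H_t=f_\eta$, and $H_s\circ H_t=H_{\max(s,t)}$.
\item Let $\fY'\to\fY$ be arbitrary and let $\fX'\to\fX\times_\fY\fY'$ be smooth. Then $|\fX'_\eta|\to|\fX_\eta|$ intertwines the homotopies of $\fX'\to\fY'$ and of $f$.
\item If the geometric fibers of $f$ are non-empty and connected, then $H_1=J\circ f_\eta$ for a continuous section $J$ of $f_\eta$.
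\end{enumerate}
\end{theorem}

As $\fY$ is arbitrary, this also applies in families. Let $\fX\to\fY$ be a quasi-compact, quasi-separated, logarithmically smooth morphism of formal schemes with fine logarithmic structures in the usual sense. Its relative Artin fan $\cA_{\fX/\fY}$ parametrizes the connected components of the fibers of the morphism from $\fX$ to Olsson's stack $\LOG_\fY$.

\begin{corollary}\label{cor_families}
The map $|\fX_\eta|\to|\cA_{\fX/\fY,\eta}|$ has a continuous section, onto whose image $|\fX_\eta|$ admits a strong deformation retraction. The homotopy preserves the fibers over $|\fY_\eta|$ and commutes with every strict base change of $\fY$.
\end{corollary}

\subsection{Complements and earlier work}

\subsubsection{Skeletons}
Deformation retractions onto skeletons were constructed by Berkovich \cite{Ber99} for polystable fibrations, by Gubler, Rabinoff and Werner \cite{GRW} for strictly semistable pairs, and by Fenzl \cite{Fen} for polystable pairs. Over trivially valued fields they are due to Thuillier \cite{Thu} for toroidal embeddings and to Abramovich, Caporaso and Payne \cite{ACP} for toroidal Deligne--Mumford stacks. On \'etale charts over a toric model, such as a semistable or a non-degenerate polystable one, our skeleton is the usual one (Proposition \ref{prop_compare}). Retractions of general varieties that are compatible with a morphism, over a constructible partition of the base, are studied in \cite{Wel}.

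Moving a point through polydiscs of growing radius, and computing the resulting seminorms by Taylor expansion, is Berkovich's idea \cite{Ber90,Ber99}. It also underlies \cite{Thu} and the inflation homotopy of \cite{HL}. We carry it out in the fibers of the morphism to the Artin fan, where it involves no choice of toric chart.

\subsubsection{Artin fans}
Our construction adapts \cite{Ols,ACMW,CCUW}. Relative Artin fans over a fine and saturated base are studied by Battistella, Carocci and Wise \cite{BCW}. The standard logarithmic structure on a non-discrete valuation ring is not fine. Logarithmic geometry over such rings is developed in \cite{ALPT,AHLS}, and we take our finiteness condition from \cite{AHLS}. Our local models are quotients of toric schemes \cite{Gub}, as proposed in \cite[Section 1.3.3]{Uli}. The analogue of Theorem \ref{thm_main}(ii) for toric varieties over $K$ is proved in \cite{UliQ}. The use of topological spaces as arc-sheaves follows Scholze \cite{Sch}.

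\subsubsection{The hypotheses}
Theorem \ref{thm_skeleton} fails without logarithmic smoothness. A nodal cubic over a trivially valued algebraically closed field, with trivial logarithmic structure, tropicalizes to a point, while its analytification has the homotopy type of a circle. It also fails without saturation. If $2\in V^*$ and $0<|a|<1$, then $\Spf V[x]/(x^2-a^2)$ is logarithmically \'etale for the non-saturated structure generated by $x$. Its polyhedron is one point, but its generic fiber has two.

Theorem \ref{thm_main} applies to all regular models with strict normal crossings over a discrete valuation ring (Example \ref{ex_models}). Theorem \ref{thm_skeleton} applies to those that are logarithmically smooth. We do not construct a homotopy for the remaining, wildly ramified, ones. Nor do we describe the skeletons of polystable fibrations of length greater than one by Artin fans.

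\subsection{Conventions}

We write $k$ for the residue field of $K$, $v=-\log|\cdot|$, $\Gamma=v(K^*)$, $\Gamma_+=\Gamma\cap\R_{\geq0}$, and $V^\bullet=V\setminus\{0\}$. Fix $\varpi\in V$ with $0<|\varpi|<1$, or put $\varpi=0$ if the valuation is trivial. Completions and $\Spf$ refer to the $\varpi$-adic topology, so $\Spf=\Spec$ in the trivially valued case.

A \emph{formal stack} $\fX$ is a compatible system of algebraic stacks $\fX_n$ over $V/\varpi^n$ that has a smooth cover by affine formal schemes. We regard it as a stack on the \'etale site of affine formal schemes over $V$. A morphism is smooth or \'etale if it is so for every $n$. The geometric points of $\fX$ and its reduction $\fX_{red}$ are those of $\fX_1$. Colimits of stacks are $2$-colimits.

For a complete extension $E$ of $K$, we write $E^\circ$, $\mathfrak m_E$ and $\widetilde E$ for its valuation ring, maximal ideal and residue field. A \emph{test field} is a complete algebraically closed extension $L$ of $K$ with $v(L^*)=\R$. Any two complete extensions of $E$ embed over $E$ into a common test field. We impose the usual cardinality bounds on sites without mention.

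\section{Kato stacks over a value group}

\begin{definition}
A \emph{polyhedral monoid} is a sharp, integral and saturated monoid $P$ with an injection $\Gamma_+\to P$, which has \emph{generators} $p_1,\dots,p_r\in P$ in the following sense. The group $P^{gp}$ is generated by $\Gamma$ and the $p_i$, and every element of $P$ has a positive multiple in $\Gamma_++\sum\N p_i$.
\end{definition}

The group $P^{gp}$ is torsion-free, since a torsion element lies in $P$ and is a unit there.

Call a face $F$ of $P$ \emph{special} if $F\cap\Gamma_+=0$. If $p$ lies in a special face $F$ and $np=\gamma+\sum a_ip_i$ as above, then $\gamma=0$ and only generators in $F$ occur. So $F$ is the saturation in $P$ of the monoid spanned by the $p_i\in F$, and there are finitely many special faces. Moreover $F^{gp}\cap\Gamma=0$, so $F^{gp}$ embeds into the finitely generated group $P^{gp}/\Gamma$. By Gordan's lemma $F$ is fine and saturated.

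The image $P/F$ of $P$ in $P^{gp}/F^{gp}$ is again polyhedral. A \emph{localization} is a homomorphism $P\to Q$ over $\Gamma_+$ that identifies $Q$ with $P/F$ for a special face $F$. Polyhedral monoids and localizations form a category $\mathbf{Pol}$.

\begin{definition}
A \emph{Kato stack} is a functor $\cF\colon\mathbf{Pol}\to\mathbf{Sets}$. We write $h_P=\Hom_{\mathbf{Pol}}(P,-)$, and $\cF^{comb}$ for the category of pairs $(P,\xi)$ with $\xi\in\cF(P)$. An arrow $(Q,\zeta)\to(P,\xi)$ is a localization $P\to Q$ carrying $\xi$ to $\zeta$.
\end{definition}

For $\Gamma=0$ these are the combinatorial Kato stacks with faithful monodromy of \cite{Uli}. We need no others. For a polyhedral monoid $P$ put
\[
\sigmabar_P=\big\{u\in\Hom(P,[0,\infty])\ \big|\ u(\gamma)=\gamma\text{ for all }\gamma\in\Gamma_+\big\}.
\]
This is a compact Hausdorff space, embedded in $[0,\infty]^r$ by the generators. The $u$ with finite values form an open subset $\sigma_P$, which is a polyhedron. Define topological spaces
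\[
\Sigmabar_\cF=\colim_{(P,\xi)\in\cF^{comb}}\sigmabar_P\ \supseteq\ \Sigma_\cF=\colim_{(P,\xi)\in\cF^{comb}}\sigma_P .
\]
The functor $\cF\mapsto\Sigmabar_\cF$ is a left Kan extension along the Yoneda embedding. It therefore preserves colimits and sends $h_P$ to $\sigmabar_P$. Call $u$ \emph{interior} if $u^{-1}(0)=0$.

\begin{lemma}\label{lem_triples}
The points of $\Sigmabar_\cF$ correspond bijectively to the isomorphism classes of triples $(P,\xi,u)$ with $\xi\in\cF(P)$ and $u\in\sigmabar_P$ interior.
\end{lemma}

\begin{proof}
For any triple, $F=u^{-1}(0)$ is a special face. Passing to $P/F$ gives an interior triple that represents the same point. Its isomorphism class does not change along the arrows of $\cF^{comb}$.
\end{proof}

\section{Artin fans}

\subsection{Logarithmic structures over $V$}

Let $S$ be a $V$-scheme on which $\varpi$ is nilpotent. Consider an integral logarithmic structure $\alpha\colon M\to\cO_S$ on the \'etale site, with a homomorphism $V^\bullet\to M(S)$ lifting $V\to\cO_S(S)$. Then $\Mbar=M/\cO_S^*$ receives a map from $\Gamma_+$. A \emph{chart} is a homomorphism $\beta\colon P\to\Mbar(S)$ over $\Gamma_+$, with $P$ polyhedral, such that $\beta_s\colon P\to\Mbar_s$ is a localization at every geometric point $s$.

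\begin{definition}
A \emph{logarithmic structure over $V$} is a datum as above that has charts \'etale locally. We denote the stack of such structures by $\LOG$.
\end{definition}

\begin{lemma}\label{lem_spread}
Every localization $P\to\Mbar_s$ extends to a chart on an \'etale neighborhood of $s$. Two such extensions agree on a smaller neighborhood.
\end{lemma}

\begin{proof}
Choose a chart $\beta'\colon P'\to\Mbar$ near $s$. The kernel $F'$ of $\beta'_s$ is finitely generated, so $\beta'(F')=0$ after shrinking. Then $\beta'$ induces a chart $\Mbar_s=P'/F'\to\Mbar$ that is the identity at $s$. Compose it with $P\to\Mbar_s$. Two extensions agree near $s$ on the generators of $P$, and hence on $P^{gp}$.
\end{proof}

\begin{definition}\label{def_Artinfan}
The \emph{Artin fan} $\cA_\cF$ of a Kato stack $\cF$ is the following stack over $\LOG$. A lift of $(S,M)$ to $\cA_\cF$ is a family of elements $\xi_s\in\cF(\Mbar_s)$, indexed by the geometric points of $S$. We require that, \'etale locally on $S$, there be a chart $\beta\colon P\to\Mbar$ and an element $\xi\in\cF(P)$ with $\xi_s=\beta_s(\xi)$ for all $s$.
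\end{definition}

The final functor gives $\LOG$ itself. The stack $\cA_P:=\cA_{h_P}$ classifies logarithmic structures with a chart by $P$, and $\cA_{P/F}$ is its open substack where $\beta(F)=0$.

\begin{lemma}\label{lem_etale}
The morphism $\cA_\cF\to\LOG$ is representable and \'etale, with fiber $\cF(\Mbar_s)$ over a geometric point $s$. The morphisms $\cA_P\to\cA_\cF$, for $(P,\xi)\in\cF^{comb}$, form an \'etale cover and exhibit $\cA_\cF$ as the colimit of the $\cA_P$.
\end{lemma}

\begin{proof}
Fix $(S,M)$. The lifts form a sheaf on the small \'etale site of $S$. Let $\beta^0$ be a chart near $s$ extending the identity of $\Mbar_s$. By Lemma \ref{lem_spread}, any chart $\beta$ equals $\beta^0\circ\beta_s$ near $s$. So a lift is given near $s$ by $\beta^0$ and $\xi_s$, and the stalk is $\cF(\Mbar_s)$. It follows that these sheaves commute with pullback in $S$. Hence $S\times_{\LOG}\cA_\cF$ is represented by the \'etale algebraic space of this sheaf.

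The remaining claims can be checked on stalks. The colimit of the stalks of the $\cA_P$ is the groupoid generated by the category of triples $(P,\xi,P\to\Mbar_s)$. This category is a disjoint union, over $\zeta\in\cF(\Mbar_s)$, of categories with initial object $(\Mbar_s,\zeta,\id)$. So the colimit is $\cF(\Mbar_s)$.
\end{proof}

\subsection{Toric presentations}\label{sec_toric}

Choose generators of $P$, and let $\lambda\colon\Z^r\to P^{gp}$ send the $i$-th basis vector to $p_i$. Put
\[
\widetilde P=\big\{(c,m)\in K^*\times\Z^r\ \big|\ v(c)+\lambda(m)\in P\big\}.
\]
Then $\widetilde P^{gp}=K^*\times\Z^r$ and $\widetilde P/\widetilde P^*=P$. We write $(c,m)$ as a monomial $c\chi^m$. Let $R\subseteq K[\Z^r]$ be the $V$-algebra spanned by $\widetilde P$, and let $\fW=\Spf\widehat R$. The grading gives an action of $\T=\mathbb G_m^r$ on $\fW$.

The monomials of a fixed degree in $\widetilde P$ form an increasing union of sets $V^\bullet c\chi^m$. The corresponding graded piece of $R$ is the union of the free modules $Vc\chi^m$. Consequently a $V$-algebra homomorphism $R\to A$ is the same as a monoid homomorphism $\widetilde P\to(A,\cdot)$ extending $V^\bullet\to A$.

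\begin{proposition}
We have $\cA_P\cong[\fW/\T]$. Every Artin fan, including $\LOG$, is a formal stack.
\end{proposition}

\begin{proof}
Given $(M,\beta)$ on $S$, the lifts of $\beta\circ\lambda$ to a homomorphism $\Z^r\to M^{gp}$ form a $\T$-torsor. A lift gives a homomorphism $K^*\times\Z^r\to M^{gp}$. It carries $\widetilde P$ into $M$, since $M$ is the preimage of $\Mbar$ in $M^{gp}$. Composing with $\alpha$ yields a morphism $S\to\fW$, equivariantly in the lift. The logarithmic structure associated with $\widetilde P\to\cO_S$ maps to $M$. This map is an isomorphism on characteristic monoids, because $\beta$ is a chart, and so it is an isomorphism.

Conversely, a morphism $S\to\fW$ gives $\widetilde P\to\cO_S$. The associated logarithmic structure comes with a chart by $P$ and a lift. The two constructions are inverse to each other. Thus $\fW\to\cA_P$ is a $\T$-torsor. By Lemma \ref{lem_etale}, every Artin fan now has a representable smooth cover by affine formal schemes.
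\end{proof}

Put $\Lambda=\lambda^{-1}(\Gamma)$. For a special face $F$, let $I_F\subset R$ be the ideal spanned by the monomials whose image in $P$ is not in $F$. Set $Z_F=\Spec R/I_F$ and $\cZ_F=[Z_F/\T]$.

\begin{lemma}\label{lem_strata}
We have $Z_F\cong\Spec k[F\oplus\Lambda]$. The stack $\cA_P$ has exactly one point for each special face $F$, namely the locus where $\ker\beta_s=F$. Its reduced closure is the normal stack $\cZ_F$, which contains the unique closed point $\cZ_0$.
\end{lemma}

\begin{proof}
Since $F^{gp}\cap\Gamma=0$, each coset $\lambda(m)+\Gamma$ meets $F$ in at most one element. Hence the piece of degree $m$ of $R/I_F$ is a line over $k$ if $m\in F':=\lambda^{-1}(F+\Gamma)$, and is zero otherwise. The group $(F')^{gp}$ is free, so we can choose monomials spanning these lines multiplicatively. Thus $R/I_F\cong k[F']$. The extension $0\to\Lambda\to(F')^{gp}\to F^{gp}\to0$ splits, giving $F'\cong F\oplus\Lambda$.

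At a point $s$ of $\fW$, the non-vanishing monomials are those lying over $\ker\beta_s$. So $Z_F$ is the locus where $\ker\beta_s\subseteq F$. Equality holds on its dense torus, which is a single $\T$-orbit because $(F')^{gp}\subseteq\Z^r$.
\end{proof}

\begin{proposition}\label{prop_ff}
For Kato stacks $\cF$ and $\cG$ we have $\Hom(\cF,\cG)=\Hom_{\LOG}(\cA_\cF,\cA_\cG)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_etale} we may assume $\cF=h_P$. A morphism $\cA_P\to\cA_\cG$ over $\LOG$ has a value $\xi\in\cG(P)$ at a geometric point of $\cZ_0$. Since $\cA_\cG\to\LOG$ is representable and \'etale, the locus where it agrees with the morphism defined by $\xi$ is open. This locus contains $\cZ_0$, so it is all of $\cA_P$.
\end{proof}

\section{The Artin fan of a logarithmic stack}\label{sec_logstack}

\begin{definition}\label{def_logstack}
A \emph{logarithmic stack over $V$} is a formal stack $\fX$, with $\fX_{red}$ locally noetherian, together with a morphism $\fX\to\LOG$. It is \emph{logarithmically smooth} if this morphism is smooth. A \emph{strict} morphism is a morphism over $\LOG$.
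\end{definition}

The noetherian condition holds if $\fX$ is locally of finite type over $V$. By Lemma \ref{lem_strata} it also holds whenever $\fX\to\LOG$ is smooth. If the valuation is trivial or discrete, our notion of logarithmic smoothness is Kato's, by \cite[Theorem 4.6]{Ols}.

The polyhedral monoids $\Mbar_x$ at the geometric points of $\fX$ are related by two kinds of localizations:
\begin{enumerate}[(a)]
\item the isomorphisms induced by morphisms of geometric points over $\fX$, including field extensions, field automorphisms and elements of stabilizer groups;
\item the maps $\Mbar_x\to\Mbar_y$ induced by \'etale specializations $y\leadsto x$ in a formal scheme that is smooth over $\fX$.
\end{enumerate}
Taking colimits along these arrows, we define
\[
\Sigma_\fX=\colim_x\sigma_{\Mbar_x},\qquad\Sigmabar_\fX=\colim_x\sigmabar_{\Mbar_x},\qquad\cF_\fX=\colim_xh_{\Mbar_x},\qquad\cA_\fX=\cA_{\cF_\fX}.
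\]
Then $\Sigmabar_\fX=\Sigmabar_{\cF_\fX}$. A morphism $\cF_\fX\to\cG$ is a family of elements $\xi_x\in\cG(\Mbar_x)$ compatible with (a) and (b).

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
By Proposition \ref{prop_ff} it suffices to identify such families with strict morphisms $\fX\to\cA_\cG$. A strict morphism gives a family compatible with (a). It is also compatible with (b), because a specialization $y\leadsto x$ lifts $y$ to every \'etale neighborhood of $x$.

Conversely, take a compatible family. We check the local condition of Definition \ref{def_Artinfan} on a smooth cover $\fU$ of $\fX$, near a geometric point $x$. By Lemma \ref{lem_spread} we may assume that $\fU$ is affine and has a chart $\beta\colon\Mbar_x\to\Mbar$ with $\beta_x=\id$. Call a geometric point $y$ of $\fU$ \emph{good} if $\xi_y=\beta_y(\xi_x)$. By (a) this depends only on the underlying point. By (b), every generization of a good point is good. Also, if $y\leadsto y'$ and $\ker\beta_y=\ker\beta_{y'}$, then $\Mbar_{y'}\to\Mbar_y$ is an isomorphism, so $y'$ is good if $y$ is.

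The kernel of $\beta_y$ partitions the noetherian space $\fU$ into finitely many locally closed strata. Consider the closures of their finitely many irreducible components, and remove those that do not contain $x$. Every point $y$ of the remaining neighborhood of $x$ has a generization, in its own stratum, that specializes to $x$. Hence $y$ is good.
\end{proof}

Suppose that $K$ is algebraically closed and trivially valued. By the equivalence between Artin fans and Kato stacks \cite[Theorem 3]{CCUW}, our Artin fans are then the Artin fans with faithful monodromy of \cite{Uli}. The universal property shows that $\cA_\fX$, and hence $\Sigmabar_\fX$, are the objects considered there.

\section{Generic fibers of formal stacks}

\subsection{The underlying space}

For a complete $V$-algebra $A$, let $\cM(A)$ be the set of multiplicative non-Archimedean seminorms on $A$ that are bounded by $1$ and extend the absolute value of $V$. It is compact and Hausdorff in the topology of pointwise convergence.

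Let $\fX$ be a formal stack. The set $|\fX_\eta|$ consists of the points $x\in\fX(L^\circ)$ with values in test fields. Two points are identified if they become isomorphic after embedding their fields into a third. For $\fX=\Spf A$ this set is $\cM(A)$. In general, a subset of $|\fX_\eta|$ is open if its preimage in $\cM(A)$ is open for every $\Spf A\to\fX$.

\begin{lemma}\label{lem_cover}
Let $\{\fU_i\to\fX\}$ be a smooth cover by formal stacks. Every $x\in\fX(L^\circ)$ lifts to some $\fU_i(L^\circ)$, and $\bigsqcup|\fU_{i,\eta}|\to|\fX_\eta|$ is a quotient map.
\end{lemma}

\begin{proof}
We may assume that the $\fU_i$ are affine. Given $\Spf A\to\fX$, there is a finite smooth cover $\{\Spf A_j\to\Spf A\}$ whose members lift to the $\fU_i$. For $A=L^\circ$, one of its members has an $\widetilde L$-point, and hence a section by Hensel's lemma. This proves the first claim. For general $A$, it follows that $\bigsqcup\cM(A_j)\to\cM(A)$ is a continuous surjection of compact Hausdorff spaces. It is therefore a quotient map, and the second claim follows.
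\end{proof}

Thus $|\fX_\eta|$ is the space of the Berkovich generic fiber if $\fX$ is a formal scheme of finite type. In the setting of \cite{Uli} it is $|\fX^\beth|$.

\subsection{The arc-stack}\label{sec_arc}

Consider uniform Banach $K$-algebras $\cR$, with unit ball $\cR^\circ$ and Berkovich spectrum $\BSp\cR$. The \emph{arc topology} \cite{Sch} is generated by the finite families that are jointly surjective on spectra. A topological space $Y$ defines an arc-sheaf $\underline Y\colon\cR\mapsto C^0(\BSp\cR,Y)$. For a formal stack $\fX$, let $\fX^{arc}$ be the stack associated with $\cR\mapsto\fX(\cR^\circ)$. For a Kato stack $\cF$, put
\[
[\Sigmabar_\cF]=\colim_{(P,\xi)\in\cF^{comb}}\underline{\sigmabar_P},
\]
the colimit being taken in arc-stacks. It maps to $\underline{\Sigmabar_\cF}$. We write $[\Sigmabar_\fX]=[\Sigmabar_{\cF_\fX}]$.

If $\cR$ is the bounded product of test fields $(L_i)_{i\in I}$, then $\cR^\circ=\prod L_i^\circ$, and $\BSp\cR$ is the Stone--\v Cech compactification of $I$ \cite[Proposition 1.2.3]{Ber90}. Every $\cR$ is covered by such a product, with $I=\BSp\cR$.

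\begin{lemma}\label{lem_arccolim}
The functor $(\cdot)^{arc}$ carries colimits of \'etale stacks to colimits of arc-stacks.
\end{lemma}

\begin{proof}
Restriction along $\cR\mapsto\Spf\cR^\circ$ preserves colimits of prestacks. It remains to see that it carries \'etale-local equivalences to arc-local equivalences. For this it suffices to refine any finite \'etale cover $\{\Spf B_j\to\Spf\cR^\circ\}$ by an arc cover of $\cR$. Represent each $x\in\BSp\cR$ by a map to a test field $L_x$, and choose a lift $B_{j(x)}\to L_x^\circ$. The bounded products $\cR_j$ of the $L_x$ with $j(x)=j$ form an arc cover, and $B_j$ maps to $\cR_j^\circ$ over $\cR^\circ$.
\end{proof}

\section{Tropicalization and generic fibers}

Let $\fX$ be a logarithmic stack, and let $x\in\fX(L^\circ)$ have reduction $\tilde x\in\fX(\widetilde L)$. Every $p\in\Mbar_{\tilde x}$ lifts to a section $\tilde p$ of $M$ over $\Spf L^\circ$, uniquely up to a unit. The formula
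\[
u_x(p)=v(\alpha(\tilde p))
\]
defines an interior point of $\sigmabar_{\Mbar_{\tilde x}}$. The \emph{tropicalization} $\trop_\fX(x)$ is its image in $\Sigmabar_\fX$. It depends only on the class of $x$ in $|\fX_\eta|$. In the setting of \cite{Uli}, this is the formula that defines tropicalization on small charts.

In the same way, a point of $\cA_P(L^\circ)$ with chart $\beta$ gives the element $u_x\circ\beta_{\tilde x}$ of $\sigmabar_P$. This defines a map $\mu_P\colon|\cA_{P,\eta}|\to\sigmabar_P$, natural in $P$. On $\fW$ it records the valuations of the monomials. For $u\in\sigmabar_P$, let $G_u$ be the face of $P$ on which $u$ is finite, and put $\Lambda_u=\lambda^{-1}(G_u^{gp})$.

\begin{proposition}\label{prop_local}
For every test field $L$, the map $\fW(L^\circ)\to\sigmabar_P$ is surjective, and its fibers are the $\T(L^\circ)$-orbits. The stabilizer of a point over $u$ is $\Hom(P^{gp}/G_u^{gp},(L^\circ)^*)$. It is trivial if and only if $u\in\sigma_P$. The map $\mu_P$ is a homeomorphism.
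\end{proposition}

\begin{proof}
A point over $u$ is a homomorphism $\widetilde P\to L^\circ$ that vanishes outside the preimage of $G_u$, and has prescribed finite valuations on that preimage. The preimage is a face with associated group $K^*\times\Lambda_u$. So the points over $u$ correspond to the homomorphisms $w\colon\Lambda_u\to L^*$ with $v\circ w=u\circ\lambda$. These exist, since $\Lambda_u$ is free and $v(L^*)=\R$. They form a torsor under $\Hom(\Lambda_u,(L^\circ)^*)$.

The group $\T(L^\circ)$ surjects onto this group, because $(L^\circ)^*$ is divisible. The kernel is as stated, because $\Z^r/\Lambda_u\cong P^{gp}/G_u^{gp}$. This quotient is torsion-free by saturation, and it vanishes exactly when $G_u=P$.

Thus $\mu_P$ is bijective. By Lemma \ref{lem_cover} its source is a quotient of the compact space $\cM(\widehat R)$, on which the valuations of monomials are continuous. A continuous bijection from a quasi-compact space to a Hausdorff space is a homeomorphism.
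\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Let $\cF$ be any Kato stack. The maps $\mu_P^{-1}$ induce a continuous map $\Sigmabar_\cF\to|\cA_{\cF,\eta}|$. It is a quotient map by Lemmas \ref{lem_etale} and \ref{lem_cover}. A point $x\in\cA_\cF(L^\circ)$ determines the interior triple $(\Mbar_{\tilde x},\xi_{\tilde x},u_x)$, whose isomorphism class depends only on the class of $x$. By Lemma \ref{lem_triples} this defines a left inverse $\mu_\cF$ of our map. So $\mu_\cF$ is a homeomorphism, and it is natural in $\cF$.

For $\cF=\cF_\fX$ and $x\in\fX(L^\circ)$, the triple of $\phi_\fX(x)$ consists of $\Mbar_{\tilde x}$, the tautological element, and $u_x$. It represents $\trop_\fX(x)$.
\end{proof}

Recall that a morphism of stacks is a \emph{gerbe} if it is locally essentially surjective and locally full.

\begin{proof}[Proof of Theorem \ref{thm_main}(iii)]
A point of $\cA_P(\cR^\circ)$ gives a continuous map
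\[
\BSp\cR\longrightarrow\cM(\cR^\circ)\longrightarrow|\cA_{P,\eta}|=\sigmabar_P .
\]
We obtain morphisms $\cA_P^{arc}\to\underline{\sigmabar_P}$, natural in $P$. By Lemma \ref{lem_arccolim}, the source is the stack associated with the action groupoid of $\T(\cR^\circ)$ on $\fW(\cR^\circ)$. Let $\cR$ be a bounded product of test fields. Since $\fW$ and $\T$ are affine and $\sigmabar_P$ is compact Hausdorff, the functor from this groupoid to $\underline{\sigmabar_P}(\cR)$ is
\[
\prod_{i\in I}\big[\fW(L_i^\circ)\big/\T(L_i^\circ)\big]\longrightarrow\prod_{i\in I}\sigmabar_P .
\]
By Proposition \ref{prop_local} it is essentially surjective and full, and it is faithful over $\prod\sigma_P$. As such products cover every algebra, $\cA_P^{arc}\to\underline{\sigmabar_P}$ is a gerbe, and is an isomorphism over $\sigma_P$.

Now take the colimit over $\cF^{comb}$. By Lemmas \ref{lem_etale} and \ref{lem_arccolim} we get a morphism $\cA_\cF^{arc}\to[\Sigmabar_\cF]$ lifting $\mu_\cF$. Gerbes are the morphisms left orthogonal to the faithful ones, so they are closed under colimits. Colimits of stacks commute with pullback, and the preimage of $\Sigma_\cF$ in $\sigmabar_P$ is $\sigma_P$. Hence our morphism is a gerbe, and is an isomorphism over $\Sigma_\cF$.

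Finally let $u\notin\sigma_P$. A point of $\cA_P(L^\circ)$ over $u$ has a non-trivial automorphism, which stays non-trivial over every extension of $L$. Its image in $\cA_\cF$ has the same property, because $\cA_P\to\cA_\cF$ is representable. Every arc cover of $L$ is refined by a field extension, so this automorphism survives in $\cA_\cF^{arc}$. Its image in $[\Sigmabar_\cF]$ is trivial, since it comes from the sheaf of sets $\underline{\sigmabar_P}$. So the morphism is not faithful over the image of $u$.
\end{proof}

\begin{example}\label{ex_models}
Let $V$ be a discrete valuation ring with uniformizer $\pi$. Let $\fX$ be the completion of a regular model whose special fiber has strict normal crossings, with its divisorial logarithmic structure. Locally $\pi$ is a unit times $x_1^{a_1}\cdots x_r^{a_r}$, and the polyhedra are the simplices $\sum a_iu_i=v(\pi)$. So $\Sigma_\fX$ is the dual complex, and $\trop_\fX$ is the retraction of \cite[Section 3.1]{MN}. By Theorem \ref{thm_main}, this skeleton is the generic fiber of an Artin fan.

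Now let $V$ be non-trivially valued, and let $\fX$ be a semistable curve whose special fiber is geometrically irreducible with one node, \'etale locally $xy=a$ with $a\neq0$. If the two branches are rational, $\Sigma_\fX$ is a circle. If they are conjugate, $\Sigma_\fX$ is an interval. In that case $\cA_\fX^{arc}\cong[\Sigmabar_\fX]$ has automorphism group $\Z/2$ at one endpoint.
\end{example}

\section{The homotopy of a smooth morphism}

In this section we prove Theorem \ref{thm_smooth}. No logarithmic structures are involved.

\subsection{Construction}

Let $L$ be a test field. For $t\in[0,1]$ define on $L^\circ[[T_1,\dots,T_d]]$ the seminorm
\[
\Big\|\sum_\nu c_\nu T^\nu\Big\|_t=\sup_\nu|c_\nu|\,t^{|\nu|},
\]
where $0^0=1$. For $t<1$ this is a Gauss seminorm, so it is multiplicative. Letting $t\to1$ shows that $\|\cdot\|_1$ is multiplicative too. If we substitute power series without constant term for the $T_i$, each new coefficient of degree $n$ is an $L^\circ$-linear combination of old coefficients of degree at most $n$. So substitutions do not increase $\|\cdot\|_t$, and invertible ones preserve it.

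Let $\Spf B$ be smooth over $L^\circ$, with a section $z$ cut out by an ideal $I$. A choice of local coordinates $T_i\in I$ identifies $\varprojlim B/(I+\varpi B)^n$ with $L^\circ[[T_1,\dots,T_d]]$. Restricting $\|\cdot\|_t$ gives a point $h_t(z)\in\cM(B)$. By the above it does not depend on the coordinates. It is compatible with extensions of $L$. It is also preserved by smooth pointed morphisms $\Spf B'\to\Spf B$ over $L^\circ$, since coordinates for $B$ extend to coordinates for $B'$.

Now let $\fZ$ be a formal stack, smooth over $L^\circ$, with a section $z$. By Lemma \ref{lem_cover} we can lift $z$ along some smooth $\Spf B\to\fZ$. Define $h_t(z)\in|\fZ_\eta|$ as the image of the point just constructed. Two such pointed charts are dominated by a pointed chart of their fiber product. So $h_t(z)$ is well defined, and it is preserved by smooth pointed morphisms of stacks.

\begin{definition}
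Let $f\colon\fX\to\fY$ be smooth and let $x\in\fX(L^\circ)$. Regard $x$ as a section of $\fZ=\fX\times_{\fY,f(x)}\Spf L^\circ$. We define $H_t(x)$ as the image of $h_t(x)$ in $|\fX_\eta|$.
\end{definition}

By construction $H_0=\id$ and Theorem \ref{thm_smooth}(ii) holds. We have $f_\eta\circ H_t=f_\eta$, because $\|\cdot\|_t$ extends the absolute value of $L^\circ$.

\begin{proposition}\label{prop_cont}
The map $H$ is continuous, and $H_s\circ H_t=H_{\max(s,t)}$.
\end{proposition}

\begin{proof}
The product of a quotient map with $[0,1]$ is a quotient map. By Lemma \ref{lem_cover} and Theorem \ref{thm_smooth}(ii), we may therefore assume that $f$ is $\Spf B\to\Spf A$, and that there are $w_1,\dots,w_d\in B$ defining an \'etale morphism to affine $d$-space over $\Spf A$.

By \'etaleness there is a unique $A$-algebra homomorphism
\[
B\longrightarrow B[[T_1,\dots,T_d]],\qquad b\longmapsto\sum_\nu\partial_\nu(b)\,T^\nu,
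\]
with $\partial_0=\id$ and $w_i\mapsto w_i+T_i$. Uniqueness also gives $\partial_\kappa\partial_\nu=\binom{\kappa+\nu}{\nu}\partial_{\kappa+\nu}$. For $x\colon B\to L^\circ$, the expansion of $b$ on the fiber, in the coordinates $w_i-x(w_i)$, is $\sum x(\partial_\nu b)T^\nu$. Hence
\begin{equation}\label{eq_formula}
|b|_{H_t(x)}=\sup_\nu|\partial_\nu b|_x\,t^{|\nu|}.
\end{equation}

Fix $b$ and $n\geq1$. The \'etale homomorphism $(A/\varpi^n)[w]\to B/\varpi^n$ and the class of $b$ descend to an \'etale homomorphism $A_0[w]\to B_0$ and an element $b_0\in B_0$, with $A_0$ finitely generated over $\Z$. The operators $\partial_\nu$ on $B_0$ and on $B/\varpi^n$ are compatible. Since $B_0$ is noetherian, finitely many of the $\partial_\nu b_0$ generate the ideal spanned by all of them. So there is an $N$ such that
\[
\partial_\nu b\ \in\ \sum_{|\kappa|\leq N}B\,\partial_\kappa b+\varpi^nB\qquad\text{for all }\nu .
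\]
Put $g_N(x,t)=\max_{|\kappa|\leq N}|\partial_\kappa b|_x\,t^{|\kappa|}$, a continuous function. As $t^{|\nu|}\leq t^{|\kappa|}$ for $|\nu|>N\geq|\kappa|$, we get
\[
g_N(x,t)\ \leq\ |b|_{H_t(x)}\ \leq\ \max\big(g_N(x,t),|\varpi|^n\big).
\]
Thus \eqref{eq_formula} is a uniform limit of continuous functions on $\cM(B)\times[0,1]$, and $H$ is continuous.

Finally $|b|_{H_sH_t(x)}=\sup_{\kappa,\nu}|\partial_\kappa\partial_\nu b|_x\,t^{|\kappa|}s^{|\nu|}$. This is at most $|b|_{H_{\max(s,t)}(x)}$, since integers have absolute value at most $1$. The terms with $\kappa=0$ or $\nu=0$ give the reverse inequality.
\end{proof}

\subsection{The endpoint}

We need the next lemma over fields that are not algebraically closed.

\begin{lemma}\label{lem_endpoint}
Let $E$ be a complete extension of $K$ and let $\fZ\to\Spf E^\circ$ be smooth. Let $z_1,z_2$ be points of $\fZ$ over $E^\circ$, with values in test fields extending $E$. If their reductions lie in the same connected component of $\fZ\otimes\widetilde E$, then $H_1(z_1)=H_1(z_2)$.
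\end{lemma}

\begin{proof}
First let $\fZ=\Spf B$ with $B/\mathfrak m_EB$ a domain, and let $z$ be an $L^\circ$-point over $E^\circ$. An element $b\notin\mathfrak m_EB$ is a non-zero-divisor in $B\otimes_{E^\circ}\widetilde L$. So it has a non-zero expansion in the completed local ring at the reduction of $z$. This means that $|b|_{H_1(z)}=1$. Thus $H_1(z)$ extends the absolute value of $E$ and reduces to the generic point of the special fiber. There is only one such point, namely the Gauss point $b\mapsto\inf\{|c|:c\in E^\circ,\ b\in cB\}$; see \cite[Proposition 2.4.4]{Ber90}.

In general, lift $z_j$ along a smooth morphism $\Spf B_j\to\fZ$, and shrink $\Spf B_j$ so that its special fiber is integral. A connected smooth stack over a field is irreducible, so the open images of the two special fibers meet. Hence $\Spf B_1\times_\fZ\Spf B_2$ has a point $z_3$ over $E^\circ$ with values in a test field. By the first case and Theorem \ref{thm_smooth}(ii), $H_1(z_1)=H_1(z_3)=H_1(z_2)$ in $|\fZ_\eta|$.
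\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Only (iii) remains. Two points with the same image in $|\fY_\eta|$ can be represented by sections of the same fiber $\fX\times_\fY\Spf L^\circ$. Its special fiber is connected, so by Lemma \ref{lem_endpoint} the two points have the same image under $H_1$. Since $f$ is a smooth cover, $f_\eta$ is a quotient map. So $H_1=J\circ f_\eta$ with $J$ continuous, and $f_\eta\circ J=\id$ by (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_families}]
We work modulo each $\varpi^n$. By \cite{Ols}, the stack $\LOG_\fY$ is algebraic with diagonal of finite presentation, and it commutes with strict base change. Moreover $\fX\to\LOG_\fY$ is smooth. This morphism is representable and of finite presentation. The connected components of the geometric fibers of such a morphism are parametrized by an \'etale algebraic space over the base, compatibly with base change \cite{Rom}. This is $\cA_{\fX/\fY}\to\LOG_\fY$. So $\fX\to\cA_{\fX/\fY}$ is smooth with non-empty connected geometric fibers, and Theorem \ref{thm_smooth} applies.
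\end{proof}

\section{Skeletons of logarithmically smooth stacks}

Let $\fX$ be logarithmically smooth. Then $\phi_\fX$ is smooth, because $\cA_\fX\to\LOG$ is \'etale. If $K$ is not algebraically closed, the geometric fibers of $\phi_\fX$ can be disconnected, so Theorem \ref{thm_smooth}(iii) does not apply directly. The next two lemmas take its place.

Write $\xi_x\in\cF_\fX(\Mbar_x)$ for the tautological elements. For a polyhedral monoid $P$, put $\fX_P=\fX\times_{\LOG}\cZ_0$, where $\cZ_0$ is the closed point of $\cA_P$. The geometric points of $\fX_P$ are the pairs $(x,\iota)$ with $\iota\colon P\xrightarrow{\sim}\Mbar_x$.

\begin{lemma}\label{lem_components}
If $\iota_1^{-1}(\xi_{x_1})=\iota_2^{-1}(\xi_{x_2})$ in $\cF_\fX(P)$, then $(x_1,\iota_1)$ and $(x_2,\iota_2)$ lie in the same connected component of $\fX_P$.
\end{lemma}

\begin{proof}
Let $F$ be a special face of $P$. The stack $\fX\times_{\LOG}\cZ_F$ is smooth over $\cZ_F$. By Lemma \ref{lem_strata} it is normal and locally of finite type over $k$, so its connected components are irreducible. It contains $\fX_{P/F}$ as a dense open substack and $\fX_P$ as a closed substack. Hence each component of $\fX_P$ lies in the closure of exactly one component of $\fX_{P/F}$, and meets the closure of no other. Lying in a closure is transitive, so this makes $\cG(P)=\pi_0(\fX_P)$ a Kato stack.

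Let $\zeta_x\in\cG(\Mbar_x)$ be the component of $(x,\id)$. These elements are compatible with the arrows (a) of Section \ref{sec_logstack}. For an arrow (b), given by $y\leadsto x$, choose a chart by $P=\Mbar_x$ near $x$ that is the identity at $x$. It lifts the specialization to $\fX\times_{\LOG}\cA_P$, which shows that $\zeta_x$ maps to $\zeta_y$. So there is a morphism $\cF_\fX\to\cG$ with $\xi_x\mapsto\zeta_x$. It sends $\iota_j^{-1}(\xi_{x_j})$ to the component of $(x_j,\iota_j)$.
\end{proof}

In the notation of Section \ref{sec_toric}, define for $u\in\sigmabar_P$ the \emph{monomial point} $\eta_u\in|\fW_\eta|$ by
\[
\Big|\sum_mc_m\chi^m\Big|_{\eta_u}=\max_{c_m\neq0}\exp\big(-u(v(c_m)+\lambda(m))\big).
\]
Let $R\to K[\Lambda_u]$ be the homomorphism that kills the monomials of degree outside $\Lambda_u$. Then $\eta_u$ is the pullback of the Gauss norm with weights $u\circ\lambda$. It is therefore multiplicative, and it lies over $u$.

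\begin{lemma}\label{lem_monomial}
Let $u$ be interior, and let $E$ be the completed residue field of $\eta_u$. Then $\Spec\widetilde E\to\fW$ maps to the generic point of $Z_0$, and $\widetilde E$ is purely transcendental over $k(Z_0)$.
\end{lemma}

\begin{proof}
Put $\Lambda'=\{m\in\Lambda_u\mid u(\lambda(m))\in\Gamma\}$. These are the degrees of the monomials of norm $1$ in $K[\Lambda_u]$, so the reduction of the unit ball of this ring is $k[\Lambda']$. In a fraction of norm $1$ we may divide numerator and denominator by a dominant term of the denominator. Hence $\widetilde E$ is the fraction field of $k[\Lambda']$.

As $u$ is interior, the monomials of norm $1$ in $R$ are those over $0\in P$. So $R\to\widetilde E$ factors through $R/I_0=k[\Lambda]$. Up to a rescaling of monomials, the induced map is the one given by $\Lambda\subseteq\Lambda'$.

It remains to show that $\Lambda'/\Lambda$ is torsion-free. Let $m\in\Lambda'$ with $nm\in\Lambda$ for some $n\geq1$, and put $p=\lambda(m)-u(\lambda(m))\in G_u^{gp}$. Then $np\in\Gamma$ and $u(np)=0$, so $np=0$. Since $P^{gp}$ is torsion-free, $p=0$. Thus $m\in\Lambda$.
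\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_skeleton}]
Let $H$ be the homotopy of $\fX\to\LOG$. By Theorem \ref{thm_smooth}(ii) it commutes with strict smooth morphisms. It is also the homotopy of $\phi_\fX$, since $\fX\to\fX\times_{\LOG}\cA_\fX$ is an open immersion. Therefore $\trop_\fX\circ H_t=\trop_\fX$.

The stack $\cA_\fX$ is covered by the $\cA_{\Mbar_x}$. The open image of $\phi_\fX$ pulls back to an open substack of $\cA_{\Mbar_x}$ that contains the closed point, and hence is everything. So $\phi_\fX$ is a smooth cover. By Lemma \ref{lem_cover} and Theorem \ref{thm_main}(ii), $\trop_\fX$ is a quotient map.

We claim that $H_1$ is constant on its fibers. Suppose that $x_1$ and $x_2$ both tropicalize to the interior triple $(P,\xi,u)$. By Lemma \ref{lem_triples} there are isomorphisms $\iota_j\colon P\to\Mbar_{\tilde x_j}$ that match $\xi$ with $\xi_{\tilde x_j}$ and $u$ with $u_{x_j}$. Valuation rings of test fields are strictly henselian, so $\iota_j$ lifts $x_j$ to $\fX\times_{\LOG}\cA_P$. By Lemma \ref{lem_components}, the reductions of the two lifts lie in one component $C$ of $\fX_P$.

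Let $\Spf E^\circ\to\fW\to\cA_P$ be given by $\eta_u$. By Proposition \ref{prop_local}, the image of $x_j$ in $\cA_P$ is equivalent to this point. After extending their fields, both $x_j$ therefore lift to points over $E^\circ$ of
\[
\fZ=(\fX\times_{\LOG}\cA_P)\times_{\cA_P}\Spf E^\circ=\fX\times_{\LOG}\Spf E^\circ .
\]
Their reductions lie in $C\times_{\cZ_0}\Spec\widetilde E$.

We show that this stack is irreducible. The stack $C\times_{\cZ_0}Z_0$ is a $\T$-torsor over $C$, so it is connected. It is smooth over $Z_0$, so it is irreducible, and so is its generic fiber over $Z_0$. By Lemma \ref{lem_monomial}, our stack is obtained from that generic fiber by a purely transcendental extension of the base field. Such extensions preserve irreducibility.

Lemma \ref{lem_endpoint} and Theorem \ref{thm_smooth}(ii) now give $H_1(x_1)=H_1(x_2)$, proving the claim. Hence $H_1=J_\fX\circ\trop_\fX$ for a continuous map $J_\fX$. It is a section because $\trop_\fX\circ H_1=\trop_\fX$. Finally $H_t\circ J_\fX=J_\fX$, because $H_t\circ H_1=H_1$.
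\end{proof}

We end by comparing $\fS(\fX)$ with the classical skeletons, which are defined on charts as preimages of sets of monomial points.

\begin{proposition}\label{prop_compare}
Let $g\colon\fU\to\fW$ be a strict \'etale morphism from an affine formal scheme. Then $\fS(\fU)=g_\eta^{-1}\{\eta_u\mid u\in\sigmabar_P\}$.
\end{proposition}

\begin{proof}
The fiber of $\fW\to\cA_P$ through $x\in\fW(L^\circ)$ is $\T$, mapping to $\fW$ by the orbit map. So $H_1(x)$ is the image of the Gauss point of $\T$. This is $\eta_u$, where $u$ is the image of $x$ in $\sigmabar_P$. The claim follows for $\fU=\fW$.

In general $g_\eta$ commutes with $H$, so it maps $\fS(\fU)$ into $\fS(\fW)$. Conversely, if $g_\eta(x)\in\fS(\fW)$, then the path $t\mapsto H_t(x)$ stays in one fiber of $g_\eta$. That fiber is finite and Hausdorff. So the path is constant, and $x=H_1(x)\in\fS(\fU)$.
\end{proof}

\end{document}
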